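\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\reals}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ed}{\overset{d}{=}}

\begin{document}

\title[Last contact times of a L\'evy process]
{A short proof of the Poisson description of the last contact times
of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a two-sided L\'evy process $X$ and $\alpha>\E[X_1]$, let $G_\alpha$ be the
last time up to $0$ at which $X_t-\alpha t$ is in contact with its past
infimum. Evans and Ouaki showed that $(G_\alpha)_{\alpha>\E[X_1]}$ is a pure
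jump process with independent increments, whose jumps have intensity
$t^{-1}\P\{X_t/t\in dx\}\,dt$. We give a short elementary proof. Deleting one
block of steps from an infinite random walk yields a first order linear
differential equation for a joint Laplace transform, and sampling $X$ at Poisson
times carries the solution to continuous time. We also show that the
corresponding independence assertion for the Lipschitz minorants of Brownian
motion is false.
\end{abstract}

\maketitle

\section{Introduction}

Consider a real-valued L\'evy process $X=(X_t)_{t\in\reals}$ with c\`adl\`ag
paths, $X_0=0$ and $\E[X_1^+]<\infty$. Write $m:=\E[X_1]\in[-\infty,\infty)$.
To each slope $\alpha>m$ attach the contact set
\[
\mathcal H_\alpha:=\Bigl\{t\in\reals:
X_t\wedge X_{t-}-\alpha t=\inf_{u\le t}(X_u-\alpha u)\Bigr\}
\]
and the last contact times
\[
G_\alpha:=\sup\{t\le0:t\in\mathcal H_\alpha\},\qquad
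G^\circ_\alpha:=\sup\{t<0:t\in\mathcal H_\alpha\}.
\]
Let $\Pi$ be a Poisson random measure on $(m,\infty)\times(0,\infty)$ with the
$\sigma$-finite intensity
\[
\gamma(dx\times dt):=t^{-1}\,\P\Bigl\{\frac{X_t}{t}\in dx\Bigr\}\,dt .
\]
The following is the main theorem of Evans and Ouaki \cite[Theorem 1.1]{EO}.
We prove it in Section~\ref{S:contact}.

\begin{thm}\label{T:main}
\begin{itemize}
\item[(i)] The process $(G_\alpha)_{\alpha>m}$ is nondecreasing and
c\`adl\`ag, and
\[
(G_\alpha)_{\alpha>m}\ed
\Bigl(-\int t\,\ind_{\{x>\alpha\}}\,\Pi(dx\times dt)\Bigr)_{\alpha>m}.
\]
In particular, it is a pure jump process with independent increments.
\item[(ii)] If $X$ is not a compound Poisson process with drift, then
\[
\{(\alpha,G_\alpha-G_{\alpha-}):G_\alpha>G_{\alpha-}\}
\]
is a Poisson point process with intensity $\gamma$. If $X$ is a compound
Poisson process with drift $d$, the same holds off the line
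$\{d\}\times(0,\infty)$.
\item[(iii)] For each $\alpha>m$ we have $G^\circ_\alpha=G_\alpha$ almost
surely. Almost surely, $G_\alpha=G^\circ_{\alpha+}$ for all $\alpha$, and the
two processes differ at no more than one $\alpha$.
\end{itemize}
\end{thm}

The statement in \cite{EO} is written for $G^\circ$, and its proof sets aside
compound Poisson processes with drift. Remark~\ref{R:necessary} shows that one
must take the right-continuous version $G$, and that the exceptional line in
(ii) cannot be avoided.

The jumps of $G$ are the lengths of the faces of the concave majorant of the
reversed process, indexed by their slopes. In that form the result goes back to
Groeneboom \cite{Gro} for Brownian motion, and to Nagasawa
\cite[Chapter XI]{Nag} and Pitman and Uribe Bravo \cite[Corollary 3]{PUB} for
L\'evy processes. The two proofs in \cite{PUB} use, respectively, fluctuation
theory and a limit in Skorokhod space. The proof in \cite{EO} shows that the
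sets $\mathcal H_\alpha$ are regeneratively embedded, and then invokes the
renewal theory of \cite{Ber} and the formula for the Laplace exponent of a
ladder time subordinator. The most elementary proof that we know of is due to
Gonz\'alez C\'azares and Mijatovi\'c \cite[Sections 2.3 and 3]{GCM}, and it
covers all L\'evy processes. They obtain a stick-breaking representation for
finite walks from the ``3214'' path transformation of Abramson and Pitman
\cite{AP}, and pass to continuous time by means of convergence results for
piecewise linear convex functions. They then make the horizon exponential to
produce a Poisson process, and finally treat the infinite horizon.

We work on the infinite horizon from the start. The advantage is that an
infinite random walk with a fixed block of steps removed is again the same
random walk. A single deletion therefore gives a closed equation for the joint
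Laplace transform of the times of the maxima (Proposition~\ref{P:walk}). This
yields the independence and the intensity together, with no iteration, stick
breaking or change of horizon. Sampling $X$ at Poisson times of rate $n$ merely
multiplies $\gamma$ by $1-e^{-nt}$, so the limit needs only monotone convergence
and the stability of a unique maximizer. The results that we quote are the
strong law of large numbers, the Laplace functional of a Poisson random measure
and, for part (ii), the criterion for $X_t$ to have no atoms.

Several ingredients are borrowed. Lemma~\ref{L:cycle} is a weighted form of
Spitzer's cycle lemma \cite[Theorem 2.1]{Spi}. Cutting out a face and rotating
its steps is the idea behind the transformation in \cite{AP}.
Equation~\eqref{E:ode} is an instance of Mecke's equation, which characterizes
Poisson processes \cite[Theorem 4.1]{LP}. For steps of unit length,
Proposition~\ref{P:walk} with one slope is a formula of Sparre Andersen
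\cite{SA}, and the corresponding Poisson description is in
\cite[Section 5.1]{AP}. The factor $1-e^{-nt}$ appears, for one slope and by
Wiener--Hopf methods, in \cite{BM,BKM}. We prove what we need of all these.

Evans and Ouaki also consider the contact sets of the Lipschitz minorants of $X$
and their last points before zero,
\[
\mathcal Z_\alpha:=\{t\in\reals:X_u\ge X_t-\alpha|u-t|\text{ for all }u\},
\qquad Y_\alpha:=\sup\{t<0:t\in\mathcal Z_\alpha\}.
\]
Their Theorem 1.3 asserts an analogue of Theorem~\ref{T:main} for $(Y_\alpha)$
when $X$ is a Brownian motion with drift. That analogue does not hold, as the
next result shows. It is proved in Section~\ref{S:Lipschitz} and plays no part
in the proof of Theorem~\ref{T:main}.

\begin{prop}\label{P:Lipschitz}
If $X$ is a two-sided standard Brownian motion, then $(Y_\alpha)_{\alpha>0}$
does not have independent increments.
\end{prop}

\section{Deleting a block from a walk}\label{S:walk}

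\begin{notation}\label{N:admissible}
Call $f:[0,\infty)\to[-\infty,\infty)$ \emph{admissible} if it is upper
semicontinuous, $f(0)=0$, and $\limsup_{t\to\infty}f(t)/t\le m$. For $\alpha>m$
the function $t\mapsto f(t)-\alpha t$ then tends to $-\infty$, so it attains its
maximum $S_\alpha(f)\ge0$ on a nonempty compact set $K_\alpha(f)$. Put
\[
T_\alpha(f):=\min K_\alpha(f).
\]
We check in Lemma~\ref{L:real} that $\alpha\mapsto T_\alpha(f)$ is c\`adl\`ag,
decreases to $0$, and has left limits $T_{\alpha-}(f)=\max K_\alpha(f)$.
\end{notation}

\begin{defn}
A \emph{step} is an element of $(0,\infty)\times\reals$. The partial sums of a
sequence of steps are written $(s_i,w_i)$, with $(s_0,w_0)=(0,0)$.

A \emph{walk} is an infinite sequence of steps $\xi=(\xi_1,\xi_2,\dots)$ with
$s_i\to\infty$ and $\limsup_i w_i/s_i\le m$. We identify it with the admissible
function that equals $w_i$ at $s_i$ and $-\infty$ elsewhere. Let $N_\alpha(\xi)$
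be the first index $i$ that maximizes $w_i-\alpha s_i$, so that
$T_\alpha(\xi)=s_{N_\alpha(\xi)}$.

A \emph{block} is a finite sequence of steps $b=(b_1,\dots,b_k)$, $k\ge1$. Its
\emph{length} is $\ell(b):=s_k$, its \emph{slope} is $x(b):=w_k/s_k$, and its
heights above its chord are $h_i:=w_i-x(b)s_i$. Thus $h_0=h_k=0$. Set
\[
\rho(b):=
\begin{cases}
s_k-\max\{s_i:0\le i<k,\ h_i=0\},&\text{if $h_i\le0$ for all $i$},\\
0,&\text{otherwise}.
\end{cases}
\]
\end{defn}

In the absence of ties, $\rho(b)$ is $\ell(b)$ times the indicator that $b$ lies
below its chord. The definition is chosen so that ties need no separate
treatment.

\begin{lem}\label{L:cycle}
The values of $\rho$ at the $k$ cyclic shifts of a block $b=(b_1,\dots,b_k)$ add
up to $\ell(b)$.
\end{lem}

\begin{proof}
Repeat the steps periodically, so that $(h_i)$ has period $k$. The shift
$(b_{i+1},\dots,b_{i+k})$ has heights $h_{i+j}-h_i$, $0\le j\le k$. Its
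$\rho$-value is therefore zero unless $i$ maximizes $h$, in which case it is the
time from the last maximizer before $i+k$ to the maximizer $i+k$. Over one
period these gaps add up to $\ell(b)$.
\end{proof}

Given a walk $\xi$ and integers $j\ge0$ and $k\ge1$, put
\[
b^{j,k}:=(\xi_{j+1},\dots,\xi_{j+k}),\qquad
\xi^{j,k}:=(\xi_1,\dots,\xi_j,\xi_{j+k+1},\xi_{j+k+2},\dots).
\]
Then $\xi^{j,k}$ is also a walk. Say that $(j,k)$ is \emph{removable} if
\[
x:=x(b^{j,k})>m,\qquad \rho(b^{j,k})>0,\qquad\text{and}\qquad N_x(\xi^{j,k})=j.
\]

\begin{lem}\label{L:delete}
Let $\xi$ be a walk and $\alpha>m$.
\begin{itemize}
\item[(i)] If $(j,k)$ is removable, then
$T_\alpha(\xi)=T_\alpha(\xi^{j,k})+\ell(b^{j,k})\ind_{\{x(b^{j,k})>\alpha\}}$.
\item[(ii)] We have
$T_\alpha(\xi)=\sum_{(j,k)\text{ removable}}
\rho(b^{j,k})\ind_{\{x(b^{j,k})>\alpha\}}$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $x:=x(b^{j,k})>m$, and form the sequence $v_i:=w_i-xs_i$ from
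$\xi$. Since $v_j=v_{j+k}$, the corresponding sequence for $\xi^{j,k}$ is
obtained by striking out $v_{j+1},\dots,v_{j+k}$. The condition
$\rho(b^{j,k})>0$ says that none of these terms exceeds $v_j$. Hence $(j,k)$ is
removable if and only if
\begin{equation}\label{E:removable}
s_j=\min K_x(\xi)\qquad\text{and}\qquad s_{j+k}\in K_x(\xi).
\end{equation}

(i) We use Lemma~\ref{L:real}(i). If $\alpha\ge x$, then $N_\alpha\le N_x=j$ for
both walks. They agree up to index $j$, so $T_\alpha(\xi)=T_\alpha(\xi^{j,k})$.
If $\alpha<x$, then $N_\alpha(\xi)\ge j+k$ and $N_\alpha(\xi^{j,k})\ge j$. From
these indices on, the two walks take the same steps, so
$T_\alpha(\xi)-s_{j+k}=T_\alpha(\xi^{j,k})-s_j$.

(ii) Fix $x>m$. By \eqref{E:removable}, the removable blocks of slope $x$ are
those that run from the first point of $K_x(\xi)$ to a later one. The
$\rho$-value of such a block is the distance from that later point to its
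predecessor in $K_x(\xi)$. These values add up to
\[
\max K_x(\xi)-\min K_x(\xi)=T_{x-}(\xi)-T_x(\xi).
\]
On $[\alpha,\infty)$ the function $x\mapsto T_x(\xi)$ is right-continuous, takes
finitely many values, and decreases to $0$. Summing over $x>\alpha$ thus gives
$T_\alpha(\xi)$.
\end{proof}

For $\alpha_1,\dots,\alpha_r>m$ and $\lambda_1,\dots,\lambda_r>0$, write
\begin{equation}\label{E:Fg}
F:=\sum_{i=1}^r\lambda_iT_{\alpha_i},\qquad
g(x):=\sum_{i=1}^r\lambda_i\ind_{\{x>\alpha_i\}} .
\end{equation}

\begin{prop}\label{P:walk}
If $\xi$ is almost surely a walk and its steps are independent and identically
distributed, then
\[
-\log\E\bigl[e^{-F(\xi)}\bigr]
=\sum_{k\ge1}\frac1k\,\E\bigl[1-e^{-s_kg(w_k/s_k)}\bigr].
\]
\end{prop}

\begin{proof}
Put $\Lambda(\theta):=\E[e^{-\theta F(\xi)}]$ for $\theta>0$, and
$c(b):=\ell(b)g(x(b))$ for a block $b$. Apply part (ii) of Lemma~\ref{L:delete}
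to the first factor of $F(\xi)e^{-\theta F(\xi)}$ and part (i) to the second.
Taking expectations gives
\[
-\Lambda'(\theta)=\sum_{k\ge1}\sum_{j\ge0}
\E\Bigl[\rho(b)\,g(x(b))\,e^{-\theta c(b)}\,
\ind_{\{N_{x(b)}(\xi')=j\}}\,e^{-\theta F(\xi')}\Bigr],
\]
where $(b,\xi')$ stands for $(b^{j,k},\xi^{j,k})$. The integrand is read as zero
when $x(b)\le m$, as $g$ vanishes there.

Whatever the value of $j$, the pair $(b,\xi')$ consists of a copy of $b^{0,k}$
and an independent copy of $\xi$. For each $k$ we may therefore use one such
pair for all $j$, and then the indicators add up to $1$. Hence
\begin{equation}\label{E:ode}
\begin{split}
-\Lambda'(\theta)
&=\Lambda(\theta)\sum_{k\ge1}
\E\bigl[\rho(b^{0,k})\,g(x(b^{0,k}))\,e^{-\theta c(b^{0,k})}\bigr]\\
&=\Lambda(\theta)\sum_{k\ge1}\frac1k\,
\E\bigl[c(b^{0,k})\,e^{-\theta c(b^{0,k})}\bigr].
\end{split}
\end{equation}
The second equality is Lemma~\ref{L:cycle}, because cyclic shifts preserve the
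length, the slope and the distribution of $b^{0,k}$. Now divide by
$\Lambda(\theta)$ and integrate over $0<\theta<1$. All terms are nonnegative,
and $\Lambda(0+)=1$ because $F(\xi)$ is finite.
\end{proof}

\section{The family of last contact times}\label{S:contact}

\noindent{\bf Proof of Theorem~\ref{T:main}.}
(i) The process $W_t:=-X_{(-t)-}$, $t\ge0$, is c\`adl\`ag and is distributed as
$(X_t)_{t\ge0}$. The strong law of large numbers \cite[Example 7.2]{Kyp} says
that $W_t/t\to m$ almost surely. So
\[
f(t):=W_t\vee W_{t-}=-(X_{-t}\wedge X_{(-t)-}),\qquad t\ge0,
\]
where $W_{0-}:=0$, is almost surely admissible. The infimum in the definition of
$\mathcal H_\alpha$ is unchanged if $X_u$ is replaced by $X_u\wedge X_{u-}$.
Thus, for $t\ge0$,
\begin{equation}\label{E:contact}
-t\in\mathcal H_\alpha\iff
f(t)-\alpha t\ge f(v)-\alpha v\ \text{ for all }v\ge t.
\end{equation}
This condition holds at $t=T_\alpha(f)$ and fails for smaller $t$. Hence
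$G_\alpha=-T_\alpha(f)$ for all $\alpha>m$, and $G$ is nondecreasing and
c\`adl\`ag by Lemma~\ref{L:real}(ii).

Independently of $X$, take Poisson processes $P_1\subseteq P_2\subseteq\cdots$
on $(0,\infty)$, where $P_n$ has rate $n$. Let $f_n$ equal $W$ on $P_n\cup\{0\}$
and $-\infty$ elsewhere. Then $f_n$ is a walk with independent, identically
distributed steps. Its time $s_k$ is independent of $W$ with a gamma density,
$w_k=W_{s_k}$, and
\[
\sum_{k\ge1}\frac1k\cdot\frac{n^kt^{k-1}e^{-nt}}{(k-1)!}=\frac{1-e^{-nt}}{t}.
\]
With $F$ and $g$ as in \eqref{E:Fg}, Proposition~\ref{P:walk} therefore reads
\[
-\log\E\bigl[e^{-F(f_n)}\bigr]
=\int\bigl(1-e^{-tg(x)}\bigr)\bigl(1-e^{-nt}\bigr)\,\gamma(dx\times dt).
\]

We have $f_n\le f$. Also $S_\alpha(f_n)\to S_\alpha(f)$, because $W$ is
c\`adl\`ag and $\bigcup_nP_n$ is almost surely dense. Suppose first that $G$ is
almost surely continuous at each $\alpha_i$. Then $F(f_n)\to F(f)$ almost surely
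by Lemma~\ref{L:real}(iii). Bounded convergence on the left and monotone
convergence on the right give
\begin{equation}\label{E:Laplace}
-\log\E\Bigl[\exp\Bigl(\sum_{i=1}^r\lambda_iG_{\alpha_i}\Bigr)\Bigr]
=\int\bigl(1-e^{-tg(x)}\bigr)\,\gamma(dx\times dt).
\end{equation}
Each path of $G$ has countably many jumps, so by Fubini's theorem
Lebesgue-almost every $\alpha$ is a point of almost sure continuity. Approach
arbitrary $\alpha_i$ from above by such points. Right-continuity of $G$ and
monotone convergence extend \eqref{E:Laplace} to all
$\alpha_1,\dots,\alpha_r>m$.

Put $A_\alpha:=\int t\ind_{\{x>\alpha\}}\,\Pi(dx\times dt)$. For measurable
$\varphi\ge0$ we have
$-\log\E[e^{-\int\varphi\,d\Pi}]=\int(1-e^{-\varphi})\,d\gamma$
\cite[Theorem 3.9]{LP}. Taking $\varphi(x,t)=tg(x)$ shows that
\eqref{E:Laplace} also holds with $-A$ in place of $G$. So each $A_\alpha$ is
almost surely finite (take $r=1$ and let $\lambda_1\downarrow0$), and $-A$ has
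the same finite-dimensional distributions as $G$. By dominated convergence $A$
is c\`adl\`ag, so the two processes have the same law on path space. The process
$-A$ is the sum of its jumps, and its increments over disjoint intervals are
integrals of $\Pi$ over disjoint strips, which are independent.

\smallskip\noindent
(ii) The jump of $-A$ at $\alpha$ is $\int t\ind_{\{x=\alpha\}}\,d\Pi$. So it
suffices to show that no two points of $\Pi$ have the same first coordinate. The
expected number of such ordered pairs is
$\int\gamma(\{x\}\times(0,\infty))\,\gamma(dx\times dt)$. If $X$ is not a
compound Poisson process with drift, then $X_t$ has no atoms for any $t>0$
\cite[Theorem 27.4]{Sato}, and the integrand vanishes. If $X$ is compound
Poisson with drift $d$, then the atoms of $X_t-td$ lie in a countable set that
does not depend on $t$. For $x\ne d$ we thus have $\P\{X_t=xt\}>0$ for only
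countably many $t$, and the same argument applies off the line $x=d$.

\smallskip\noindent
(iii) We have $G^\circ_\alpha=G_\alpha$ unless $0$ is a point of
$\mathcal H_\alpha$ that is isolated on the left. Such points form a countable
random set, which is stationary because $X$ has stationary increments. By
Fubini's theorem, this set almost surely misses $0$. So
$G^\circ_\alpha=G_\alpha$ almost surely for each $\alpha$, and hence for all
rational $\alpha$ at once. Since $G^\circ$ is nondecreasing by
\eqref{E:contact}, it has the same one-sided limits as $G$. The two can
therefore differ only where $G_{\alpha-}<G_\alpha=0$, and there is at most one
such $\alpha$.
\qed

\begin{remark}\label{R:necessary}
The process $G^\circ$ itself need not be right-continuous. Let $X$ be a gamma
process. Then $W_t/t$ tends to $0$ as $t\downarrow0$, tends to $m$ as
$t\to\infty$, and exceeds $m$ for some $t$. So $\alpha^*:=\sup_{t>0}f(t)/t$ lies
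in $(m,\infty)$ and is attained. By \eqref{E:contact}, $0$ belongs to
$\mathcal H_{\alpha^*}$ and is isolated on the left, whence
$G^\circ_{\alpha^*}<0=G^\circ_{\alpha^*+}$.

As for (ii), if $X$ is compound Poisson with drift $d>m$, then $\gamma$ gives
infinite mass to $\{d\}\times(0,\infty)$, whereas the point process of jumps has
at most one point on that line.
\end{remark}

\section{The family of Lipschitz contact times}\label{S:Lipschitz}

In this section $X$ is a two-sided standard Brownian motion. The sets
$\mathcal Z_\alpha$, $\alpha>0$, increase with $\alpha$. Each is stationary,
closed, discrete, and unbounded in both directions \cite{AE}. Let $Y:=Y_1$ and
$D$ be the neighbours of $0$ in $\mathcal Z_1$, so that $Y<0<D$. We use two
results from \cite[Theorem 3.5 and Section 4]{EOexc}.
\begin{itemize}
\item[(a)] The process $(X_{D+t}-X_D)_{t\ge0}$ is independent of the pair
consisting of $D$ and the path $(X_t)_{t\le D}$.
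\item[(b)] The ratio $-Y/(D-Y)$ is uniform on $[0,1]$ and independent of
$(D-Y,X_D-X_Y)$.
\end{itemize}

\medskip\noindent{\bf Proof of Proposition~\ref{P:Lipschitz}.}
Suppose that the increments are independent, and fix $0<a<1$. Every local
minimum time of $X$ lies in $\mathcal Z_\alpha$ for large $\alpha$, so
$Y_\alpha\to0$ as $\alpha\to\infty$. Hence $Y$ is independent of the event
\[
\{Y_a=Y_1\}=\{Y\in\mathcal Z_a\}=B_a^-\cap B_a^+,
\]
where
\[
B_a^\pm:=\{X_{Y\pm t}-X_Y\ge-at\text{ for all }t\ge0\}.
\]
This event has positive probability by stationarity, since each point of
$\mathcal Z_a$ is the last point of $\mathcal Z_1$ before some rational time. By
(a) applied to $(X_{-t})_{t\in\reals}$, the event $B_a^-$ is independent of the
pair $(Y,\ind_{B_a^+})$. Cancelling $\P(B_a^-)$, we obtain
\begin{equation}\label{E:B}
\P(B_a^+)=\P(B_a^+\mid Y<-y),\qquad y>0.
\end{equation}
The conditioning event has positive probability, because it occurs whenever
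$X_1<X_t-(1-t)$ for all $t\in[-y,0]$.

Time reversal preserves $D-Y$ and changes the sign of $X_D-X_Y$. Together with
(b), this gives $\P\{X_D\ge X_Y\mid Y<-y\}\ge\frac12$. Moreover,
$X\ge X_Y\wedge X_D$ on $[Y,D]$, since otherwise a minimizer of $X$ over $[Y,D]$
would be a point of $\mathcal Z_1$ in $(Y,D)$. So, on $\{Y<-y,\ X_D\ge X_Y\}$,
the event $B_a^+$ occurs provided that $X_{D+t}-X_D\ge-a(t+y)$ for all $t\ge0$.

Because $D\in\mathcal Z_1$, a time $t\le D$ lies in $\mathcal Z_1$ as soon as
the defining inequalities hold for $u\le D$. Thus $Y$ and $X_D-X_Y$ are
determined by $D$ and $(X_t)_{t\le D}$. Now (a) and \eqref{E:B} give
\[
\P(B_a^+)\ge\tfrac12\,\P\Bigl\{\inf_{t\ge0}(X_{D+t}-X_D+at)\ge-ay\Bigr\}.
\]
The infimum is almost surely finite, so letting $y\to\infty$ shows that
$\P(B_a^+)\ge\frac12$. But as $a\downarrow0$ the events $B_a^+$ decrease to the
null event that $X\ge X_Y$ on $[Y,\infty)$. This is a contradiction.
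\qed

\section{A lemma on maximizers}\label{S:real}

\begin{lem}\label{L:real}
Let $f$ be admissible in the sense of Notation~\ref{N:admissible}.
\begin{itemize}
\item[(i)] If $m<\alpha<\alpha'$, then
$\max K_{\alpha'}(f)\le\min K_\alpha(f)$.
\item[(ii)] The function $\alpha\mapsto T_\alpha(f)$ is nonincreasing and
right-continuous, has left limits $T_{\alpha-}(f)=\max K_\alpha(f)$, and tends
to $0$ as $\alpha\to\infty$.
\item[(iii)] Suppose that $T_{\alpha-}(f)=T_\alpha(f)$. If $f_n\le f$ are
admissible and $S_\alpha(f_n)\to S_\alpha(f)$, then
$T_\alpha(f_n)\to T_\alpha(f)$.
\end{itemize}
\end{lem}

\begin{proof}
We omit the argument $f$ from $K$, $S$ and $T$.

(i) Take $s\in K_\alpha$ and $t\in K_{\alpha'}$. Adding
$f(s)-\alpha s\ge f(t)-\alpha t$ to $f(t)-\alpha't\ge f(s)-\alpha's$ gives
$(\alpha'-\alpha)(s-t)\ge0$.

(ii) By (i), $T$ is nonincreasing and its one-sided limits satisfy
$T_{\alpha+}\le\min K_\alpha$ and $T_{\alpha-}\ge\max K_\alpha$. Let $\alpha'$
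tend to $\alpha$ from either side in
\[
f(T_{\alpha'})-\alpha'T_{\alpha'}\ge f(u)-\alpha'u,\qquad u\ge0.
\]
Upper semicontinuity shows that both limits belong to $K_\alpha$, so
$T_{\alpha+}=\min K_\alpha$ and $T_{\alpha-}=\max K_\alpha$. Finally,
$0\le S_{\alpha'}\le S_\alpha-(\alpha'-\alpha)T_{\alpha'}$, which forces
$T_{\alpha'}\to0$ as $\alpha'\to\infty$.

(iii) The points $t_n:=T_\alpha(f_n)$ satisfy
$f(t_n)-\alpha t_n\ge S_\alpha(f_n)\to S_\alpha$. They are therefore bounded,
and by upper semicontinuity all their limit points lie in $K_\alpha$. By (ii)
and the hypothesis, $K_\alpha=\{T_\alpha\}$.
\end{proof}

\end{document}
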